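# TAILOR-MADE TESTS FOR ARBITRARY SEMIPARAMETRIC HYPOTHESES

Claude

*Autonomous unpublished manuscript*

We show that every dominated hypothesis has an optimal score process. At each null distribution, the local power of regular tests is governed by a closed subspace of directions, and one statistic reproduces the score process of that subspace in all directions at once. Tests based on it have asymptotically exact level, have power wherever any regular test has power, and can approach the power envelope in chosen directions. No estimate of the nuisance parameter, rate of convergence or smoothness of the model is assumed. We obtain a necessary and sufficient condition for the uniform version of the theorems of Bickel, Ritov and Stoker, and we show by examples that the results are sharp.

**1. Introduction.** Whoever checks a semiparametric model against data usually has a few departures in mind, but does not wish to be blind to the rest. Bickel, Ritov and Stoker [2] met both needs by basing tests on the process of efficient scores, with weights chosen by the investigator. Their Theorems 3.1–3.3 show that an estimate of this process behaves like the process itself. Their conditions (M0)–(M5) ask, among other things, for an estimate of the nuisance parameter that is efficient or leaves a bias of order $o(n^{-1/2})$. The announced aim was wider: to obtain such tests for every semiparametric hypothesis.

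What is known about that aim is of two kinds:

(i) Constructions under a bias condition. Cross-fitting [8] removes empirical process conditions on estimated nuisance functions, but the bias condition remains, as in the recent tests of Escanciano [11] and of Osom, Shojaie and Hudson [16]. Chen and Santos [7] relate local power to the tangent space, and postulate an asymptotically linear score statistic. For estimation, Klaassen [15] gives a condition that is also necessary: the existence of a consistent, $\sqrt n$-unbiased estimate of the influence function.

(ii) Obstructions in particular models. Ritov and Bickel [18] showed that bounds computed from the tangent space need not be attainable. Shah and Peters [21] and Sutherland [22] proved impossibility theorems for conditional independence, with uniform and pointwise level respectively.

We give one theory that covers both situations. Call a test regular if its local power function converges uniformly. For any dominated hypothesis we define a *testable space* $V_P$, orthogonal to the tangent space, and describe it in terms of the likelihoods alone (Theorem 3.1). Our main result, Theorem 3.2, says that the score process of $V_P$ can always be estimated and bootstrapped. The resulting tests attain the power envelope of regular tests (Theorem 3.3). In particular, if each direction outside the tangent space is detected by some regular test, however weakly, then the full efficient score process is available. This condition is also necessary for the conclusions of [2] to hold uniformly.

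If uniformity over the hypothesis is dropped, efficient scores can still be estimated up to an arbitrarily small error (Theorem 3.4). Proposition 4.3 shows that this error cannot be removed. It also shows that the aim of [2], taken literally, is out of reach for some smooth hypotheses, even with pointwise asymptotics.

These are existence theorems, and we make no claim about finite samples. Optimality is relative to regular tests; Section 4.3 shows that for a wider class the envelope need not be given by any subspace.

Several tools are borrowed. Expansions of local power functions are due to Janssen [14]. We use Hoeffding's decomposition [13] as in the analysis of subsample averages [25], and we center by subsampling [17]. Resampling the data before applying a given test appears, for another purpose, in [23]. Reaching efficiency through a growing list of moments is familiar from [5].

Section 2 explains the idea, Section 3 contains the theorems, and Section 4 treats copula models and conditional independence. The longer proofs are in the Appendix.

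## 2. Heuristics.

2.1. *The setting.* Let $X_1,\dots,X_n$ be i.i.d. on $(\mathcal X,\mathcal B)$. Suppose $\mathcal B$ is generated by a countable algebra, with indicators $f_1,f_2,\dots$. The hypothesis $\mathcal P_0$ is any family dominated by a $\sigma$-finite measure $\mu$. It is given as the union of arbitrary sets $\mathcal K_1\subset\mathcal K_2\subset\cdots$, for instance Hölder balls of growing radius. The choice $\mathcal K_l=\mathcal P_0$ is allowed. Throughout, *uniformly* means uniformly in $P\in\mathcal K_l$ for each fixed $l$.

NOTATION. We write $Ph=\int h\,dP$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(P)$. The space $L_2^0(P)$ consists of the functions with mean zero, $\mathbb P_n$ is the empirical measure, and $\mathbb G_nh=\sqrt n(\mathbb P_n-P)h$. A *field* $a$ assigns a function $a_P\in L_2^0(P)$ to each $P\in\mathcal P_0$. Statistics may use auxiliary randomization.

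A sequence $Q_n$ is a local alternative in direction $g\in L_2^0(P)$ if $\sqrt n(\sqrt{dQ_n}-\sqrt{dP})\to\frac12g\sqrt{dP}$ in quadratic mean. The tangent space $\dot{\mathcal P}_0(P)$ is the closed linear span of the scores of paths through $P$ that stay in some $\mathcal K_l$; see [1]. Its orthogonal complement in $L_2^0(P)$ is $\dot{\mathcal P}_0^\perp(P)$. The process studied in [2] is $\mathbb G_n$ applied to the projections of test functions on $\dot{\mathcal P}_0^\perp(P)$.

2.2. *From a test to a score.* To compute $\mathbb G_na_P$ one must center an estimate of $a_P$ to within $o(n^{-1/2})$. A valid test has already solved a centering problem of this kind, and the solution can be extracted from it.

Let $U_{n,m}$ be the average of a test $\phi_m$ over all subsamples of size $m$. If $m/n$ is small, averaging removes all but the linear part of the test. The remaining constant is the size of the test, which can be estimated from much smaller subsamples. Thus, for $k\ll m\ll n$,

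$$
(1)\qquad \sqrt{n/m}\,(U_{n,m}-U_{n,k})\approx\mathbb G_na_P,
$$

where $a_P$ is the gradient at zero of the local power function.

A two-sided test has gradient zero. However, by discarding about $\sqrt n$ observations at random we can translate the local power function in any bounded direction. This makes its gradients at all points available, and these span every direction to which the test responds. It remains to pick countably many tests that serve all $P$, and to combine the statistics (1) by least squares.

## 3. Score tests.

3.1. *Regular tests and the testable space.* A test is a sequence $\phi$ of measurable maps $\phi_n:\mathcal X^n\to[0,1]$. We take $\phi_n$ symmetric, since symmetrizing does not affect power. For $g\in L_2^0(P)$ with $g\ge-\sqrt n$, put $dP_{n,g}=(1+g/\sqrt n)\,dP$, and let $\beta_{n,P}(g)$ be the power at $P_{n,g}$.

We call $\phi$ *regular* if there are continuous functions $\beta_P$ on $L_2^0(P)$ such that, for all $l$ and $M$,

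$$
(2)\qquad \sup_{P\in\mathcal K_l}\ \sup_{\|g\|\le M,\ g\ge-\sqrt n}|\beta_{n,P}(g)-\beta_P(g)|\to0 .
$$

Neither a level nor unbiasedness is required. The test *sees* $g$ at $P$ if $\beta_P(g)\ne\beta_P(0)$.

Bounding total variation by Hellinger distance, first for bounded directions, gives $|\beta_P(g)-\beta_P(g')|\le\|g-g'\|/2$. It also shows that $\beta_P(g)$ is the limiting power along every local alternative in direction $g$. Moreover,

$$
(3)\qquad E_P(dP_{n,g}^n/dP^n)^2=(1+\|g\|^2/n)^n\le e^{\|g\|^2}.
$$

Hence convergence in probability under $P$ carries over to $P_{n,g}$, uniformly in $\|g\|\le M$.

The linear term in the Hoeffding decomposition of $\phi_n$ is $\mathbb G_na_{n,P}$, where

$$
a_{n,P}(x)=\sqrt n\,\{E_P\phi_n(x,X_2,\dots,X_n)-E_P\phi_n\}.
$$

Note that $|a_{n,P}|\le\sqrt n$ and $\|a_{n,P}\|\le1/2$.

LEMMA 3.1. *A regular test has a unique field $a$, its gradient, such that*

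$$
(4)\qquad |\beta_P(g)-\beta_P(0)-\langle a_P,g\rangle|\le\|g\|^2\qquad\text{for }\|g\|\le1.
$$

*Furthermore, $\|a_{n,P}-a_P\|\to0$ uniformly.*

PROOF. For $\|g\|\le1$, the second moment of $dP^n_{n,g}/dP^n-1-\mathbb G_ng$ is $(1+\|g\|^2/n)^n-1-\|g\|^2\le\|g\|^4$. Also $E_P\phi_n\mathbb G_ng=\langle a_{n,P},g\rangle$. So (4) holds with $\beta_{n,P}$ and $a_{n,P}$ in place of $\beta_P$ and $a_P$. Let $a_P$ be a weak cluster point of $a_{n,P}$. Then (4) follows for bounded $g$, and by continuity for all $g$. It determines $a_P$.

Let $\eta_n$ be the left side of (2) with $M=1$, and put $u=a_{n,P}-a_P$. For $0<\delta\le1$, the functions $g=\delta(u^\pm-Pu^\pm)$ satisfy $g\ge-1$ and $\|g\|\le\delta$. Subtracting the two versions of (4) gives $\delta\|u^\pm\|^2\le2\delta^2+2\eta_n$. Optimizing in $\delta$ gives $\|u\|^2\le8\sqrt{\eta_n}$. □

LEMMA 3.2. *If $\phi$ is regular and $f$ is bounded, there is a regular test with local power $g\mapsto\beta_P(g+f-Pf)$.*

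PROOF. After subtracting a constant, $-B\le f\le0$. Keep $X_i$ with probability $1+f(X_i)/\sqrt n$, independently for each $i$. Apply $\phi_{n'}$ to the first $n'=n-\lceil n^{2/3}\rceil$ observations kept. By Markov's inequality, too few are kept with probability at most $Bn^{-1/6}$, whatever the distribution. In an infinite sample from $P_{n,g}$, the observations kept are i.i.d. $P_{n',g'}$, where

$$
g'=\sqrt{\frac{n'}{n}}\ \frac{g+f-Pf+(fg-\langle f,g\rangle)/\sqrt n}{1+Pf/\sqrt n+\langle f,g\rangle/n}.
$$

Now $\|g'-(g+f-Pf)\|\to0$, uniformly in $P$ and in $\|g\|\le M$. Apply (2) and the Lipschitz property of $\beta_P$. □

Call a field $a$ *feasible* if it satisfies two conditions:

(F1) $P[a_P^2\,1(|a_P|>t)]\to0$ uniformly as $t\to\infty$.

(F2) There are statistics $S_n$ with $S_n-\mathbb G_na_P\to0$ in probability, uniformly.

Feasible fields form a linear space.

LEMMA 3.3. (i) *The gradient of a regular test is feasible.*

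(ii) *Let $a$ be a finite vector of feasible fields, with statistics $S_n$. The bounded Lipschitz distance between the law of $S_n$ under $P_{n,g}$ and $\mathcal N(\langle a_P,g\rangle,Pa_Pa_P^T)$ tends to zero, uniformly in $P\in\mathcal K_l$ and $\|g\|\le M$. In particular, for a single field, $\Phi(S_n)$ is a regular test with*

$$
\beta_P(g)=\Phi\big(\langle a_P,g\rangle/\sqrt{1+\|a_P\|^2}\big).
$$

PROOF. (i) Condition (F1) holds because $a_P$ is a uniform $L_2$ limit of bounded fields. Let $\sigma_d^2$ be the variance of the order $d$ component in the Hoeffding decomposition of $\phi_m$, so that $\sum\sigma_d^2\le1/4$. The corresponding component of $U_{n,m}$ has variance

$$
\sigma_d^2\binom md\Big/\binom nd\le(m/n)^d\sigma_d^2,
$$

and its linear component is $\sqrt{m/n}\,\mathbb G_na_{m,P}$. Let $S_{n,K}$ be the left side of (1) with $m=\lfloor n/K\rfloor$ and $k=\lfloor\sqrt n\rfloor$. Then

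$$
(5)\qquad
\begin{aligned}
\{E_P(S_{n,K}-\mathbb G_na_P)^2\}^{1/2}\le{}&\tfrac12\sqrt{m/n}+\tfrac12\sqrt{k/m}+\|a_{m,P}-a_P\|\\
&+\sqrt{n/m}\,|\beta_{m,P}(0)-\beta_{k,P}(0)|.
\end{aligned}
$$

For fixed $K$, the right side tends uniformly to $1/(2\sqrt K)$. A diagonal argument over $K$ and $l$ gives $K_n\to\infty$ such that $S_{n,K_n}$ satisfies (F2).

(ii) By (3) we may replace $S_n$ by $\mathbb G_na_P$. By (F1) and (3) we may then suppose that $a$ is uniformly bounded. Under $P_{n,g}$, the mean of $\mathbb G_na_P$ is $\langle a_P,g\rangle$ and its covariance is $Pa_Pa_P^T+O(n^{-1/2})$. Lindeberg's theorem applies along every sequence of pairs $(P,g)$. □

The *testable space* $V_P$ is the closed linear span of the values at $P$ of the gradients of all regular tests. It depends on the sets $\mathcal K_l$, which specify the uniformity demanded. Let $\Pi_P$ be the orthogonal projection of $L_2(P)$ on $V_P$.

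3.2. *General theorems.* The first theorem describes $V_P$. For its last part, let $\pi$ be a finitely supported prior on $\mathcal K_l$. Draw $Q$ from $\pi$, then the sample from $Q$, and then $Q'$ from the posterior. For a field $a$, put

$$
(6)\qquad \Delta_{n,l}(a)=\sup_\pi E\left[\,\Big|\frac1{\sqrt n}\sum_{i=1}^n(a_Q-a_{Q'})(X_i)\Big|\wedge1\right].
$$

This quantity involves no test or estimate.

THEOREM 3.1. *Let $P\in\mathcal P_0$.*

(i) *Every regular test satisfies $\beta_P(g)=\beta_P(\Pi_Pg)$. Some regular test sees $g$ at $P$ if and only if $\Pi_Pg\neq0$.*

(ii) *$V_P$ is the closure of $\{a_P:a\text{ feasible}\}$, and $V_P\subset\dot{\mathcal P}_0^\perp(P)$.*

(iii) *A field satisfying* (F1) *is feasible if and only if $\Delta_{n,l}(a)\to0$ for every $l$.*

PROOF. (i) Let $w\perp V_P$ with $\|w\|\le1$. Applying (4) to the test of Lemma 3.2 gives $|\beta_P(u+w)-\beta_P(u)|\le\|w\|^2$ for $u=f-Pf$. By density this holds for all $u\in L_2^0(P)$. Dividing any $w\perp V_P$ into $N$ equal steps, and letting $N\to\infty$, gives $\beta_P(u+w)=\beta_P(u)$. Conversely, if $\Pi_Pg\ne0$, some gradient has $\langle a_P,g\rangle\ne0$. The test $\Phi(S_n)$ of Lemma 3.3 then sees $g$.

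(ii) Gradients are feasible. Conversely, if $a$ is feasible, the gradient of $\Phi(S_n)$ at $P$ is a positive multiple of $a_P$. This proves the first claim. The size of $\Phi(S_n)$ tends to $1/2$ uniformly. If $s$ is the score of a path in $\mathcal K_l$, it follows that $\beta_P(s)=1/2$, that is, $\langle a_P,s\rangle=0$.

(iii) Write $T_Q=n^{-1/2}\sum a_Q(X_i)$. The variables $Q$ and $Q'$ have the same joint law with the sample. So (F2) and the triangle inequality give $\Delta_{n,l}(a)\to0$.

For the converse, the risk $E_Q(\psi-\Phi(T_Q))^2$ is convex and weak* lower semicontinuous on the compact convex set $\{0\le\psi\le1\}\subset L_\infty(\mu^n)$. By the minimax theorem [12], some $\psi_{n,l}$ has maximal risk over $\mathcal K_l$ equal to the supremum of the Bayes risks. That supremum is

$$
\sup_\pi\tfrac12E(\Phi(T_Q)-\Phi(T_{Q'}))^2\le\Delta_{n,l}(a).
$$

Let $l_n\to\infty$ slowly. Since $T_Q$ is uniformly tight, $S_n=\Phi^{-1}(\psi_{n,l_n})$, set to zero when infinite, satisfies (F2). □

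We now state the main result. Let $Z$ be the centered Gaussian process with covariance $\langle\Pi_Ph,\Pi_Ph'\rangle$. Let $\mathcal T_n$ denote the first $2\lfloor\sqrt n\rfloor$ observations.

THEOREM 3.2. *For every dominated hypothesis there are a vector statistic $Y_n$ and a vector $\hat\ell_n$ of linear functionals, the latter computed from $\mathcal T_n$, with the following properties. Let $\zeta_n$ be a standard normal vector independent of the data, and put*

$$
(7)\qquad \hat Z_n(h)=Y_n^T\hat\ell_n(h),\qquad \hat Z_n^*(h)=\zeta_n^T\hat\ell_n(h).
$$

(i) *For every $P\in\mathcal P_0$ and every sequence $h_n\to h$ in $L_2(P)$,*

$$
\hat Z_n(h_n)=\mathbb G_n\Pi_Ph+o_P(1).
$$

(ii) *Let $\mathcal H$ be a countable $P$-Donsker class, bounded in $L_2(P)$. Then $\hat Z_n\Rightarrow Z$ in $l_\infty(\mathcal H)$, and $\hat Z_n^*\Rightarrow Z$ given the data, in probability. If $\Pi_P\mathcal H$ is also Donsker, then $\sup_{\mathcal H}|\hat Z_n(h)-\mathbb G_n\Pi_Ph|=o_P(1)$.*

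(iii) *The total variation distance between the laws of $(\mathcal T_n,Y_n)$ and $(\mathcal T_n,\zeta_n)$ tends to zero uniformly.*

The proof is in the Appendix. Theorem 3.1 identifies the cases in which $\hat Z_n$ estimates the process of [2].

COROLLARY 3.1. *For $P\in\mathcal P_0$, the following are equivalent:*

(a) *$V_P=\dot{\mathcal P}_0^\perp(P)$.*

(b) *Each $g\notin\dot{\mathcal P}_0(P)$ is seen at $P$ by some regular test.*

(c) *The values at $P$ of the fields satisfying* (F1) *and $\Delta_{n,l}(a)\to0$ for all $l$ are dense in $\dot{\mathcal P}_0^\perp(P)$.*

NOTES. 1. Suppose the conclusion of Theorem 3.1 or 3.2 of [2] holds uniformly, as is needed there for the bootstrap. Suppose also that the efficient scores involved satisfy (F1) and span $\dot{\mathcal P}_0^\perp(P)$. These scores are then feasible, so (a) holds. Thus the condition in the corollary is necessary as well as sufficient.

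2. A direction may depend on the unknown $P$. Let $\hat h$ be computed from $o(n)$ observations set aside for the purpose, with $\|\hat h-h\|\to0$ in probability. Part (i) applies conditionally on those observations. No rate is needed.

3. Under (a), $\mathbb P_nh-n^{-1/2}\hat Z_n(h)$ is an efficient estimate of $Ph$ for every $h\in L_2(P)$. The efficiency assumed in (M5) of [2] has thus become a conclusion.

3.3. *Setting critical values.* Let $q$ be any measurable functional, possibly depending on $n$ and $\mathcal T_n$. Reject when $q(\hat Z_n)$ exceeds the conditional $1-\alpha$ quantile of $q(\hat Z_n^*)$, randomizing at ties. If $Y_n$ were standard normal and independent of $\mathcal T_n$, the size would be exactly $\alpha$. By Theorem 3.2(iii), the size tends to $\alpha$ uniformly. This requires neither continuity of $q$ nor a Donsker condition.

3.4. *Power.* Put $m_g(h)=\langle\Pi_Ph,g\rangle$.

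THEOREM 3.3. *Let $P\in\mathcal P_0$ and $0<\alpha<1$.*

(i) *The supremum of $\beta_P(g)$ over regular tests of asymptotic size $\alpha$ throughout $\mathcal P_0$ is*

$$
(8)\qquad 1-\Phi(z_{1-\alpha}-\|\Pi_Pg\|).
$$

*If $\Pi_Pg\ne0$, the one-sided test based on $\hat Z_n(g)$ has this limiting power.*

(ii) *Suppose $V_P\ne\{0\}$. Let $\mathcal H$ be as in Theorem* 3.2(ii)*, with dense span in $L_2(P)$, and let $q$ be a continuous norm on $l_\infty(\mathcal H)$. The test of Section* 3.3 *has limiting power*

$$
\Pr\{q(Z+m_g)>c\}
$$

*in direction $g$, where $c$ is the $1-\alpha$ quantile of $q(Z)$. If $\Pi_Pg\neq0$, the power in direction $tg$ increases strictly from $\alpha$ to $1$ as $t$ goes from $0$ to $\infty$.*

PROOF. (i) The upper bound is the Neyman–Pearson bound in direction $\Pi_Pg$, combined with Theorem 3.1(i). The test based on $\hat Z_n(g)$ attains it by Theorem 3.2(i) and Le Cam's third lemma. Regular tests approaching it are given at the end of the proof of Theorem 3.2.

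(ii) The norm of a nonzero centered tight Gaussian element has a continuous distribution function, strictly increasing on $[0,\infty)$; see [4]. So the critical values converge to $c$, also under local alternatives. The third lemma gives $\hat Z_n\Rightarrow Z+m_g$ under those alternatives, and the formula follows. As a function of $t\ge0$, the power is nondecreasing by Anderson's inequality and real analytic by the Cameron–Martin formula. It tends to $1$ because $q(m_g)>0$. Hence it is strictly increasing. □

To tailor a test to directions $h_1,\dots,h_k$, choose a norm $q_0$ on $\mathbb R^k$ and use

$$
q_0(\hat Z_n(h_1),\dots,\hat Z_n(h_k))+\eta\sup_j2^{-j}|\hat Z_n(f_j)|.
$$

The class $\{h_i\}\cup\{2^{-j}f_j\}$ is Donsker, since the sum of its second moments is finite ([24], Theorem 2.13.1). For each $\eta>0$ the test has power in every direction that any regular test sees. If some $\Pi_Ph_i\neq0$, its power tends as $\eta\to0$ to that of the $q_0$ test based on the true scores.

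3.5. *Consistency.* Let $d(Q,Q')=\sum2^{-j}|Qf_j-Q'f_j|$, so that $E_Qd(\mathbb P_n,Q)\le n^{-1/2}$ for all $Q$. We may also reject whenever $d(\mathbb P_n,\mathcal P_0)>n^{-1/4}$. This changes neither the limiting size nor the local power. It makes the test consistent against every distribution outside the $d$-closure of $\mathcal P_0$.

3.6. *Pointwise asymptotics.* Call a test *pointwise regular* if (2) holds with $\mathcal K_l$ replaced by each singleton. The tests of [2] are of this kind, by tightness and Lemma 3.3(ii).

THEOREM 3.4. *Suppose there are countably many pointwise regular tests such that, for every $P\in\mathcal P_0$, each $g\notin\dot{\mathcal P}_0(P)$ is seen by one of them. Let $v_P\in\dot{\mathcal P}_0^\perp(P)$ be a field having an estimate with $\|\hat v_n-v_P\|=o_P(1)$ for every $P$. Then for each $\epsilon>0$ there are statistics $S_n$ with*

$$
\limsup_nE_P\big(|S_n-\mathbb G_nv_P|\wedge1\big)\le\epsilon\qquad\text{for all }P\in\mathcal P_0.
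$$

The proof, which does not use domination, is in the Appendix.

**4. Examples.** To apply the theorems it is enough to exhibit some feasible fields and check that they span. No projection has to be computed.

4.1. *Copula models.* Consider the hypothesis that a bivariate law has absolutely continuous margins $F_1,F_2$ and a copula in $\{C_\theta:\theta\in\Theta\}$, with $\Theta$ open in $\mathbb R^p$. This case was set aside in Section 4.4 of [2]. Efficient estimation of $\theta$ is treated by sieves in [6], and for Gaussian copulas in [20]. We take $\mathcal K_l=\mathcal P_0$, work in the coordinates $u_j=F_j(x_j)$, and assume the following.

(C1) The densities $c_\theta$ form a regular parametric model in the sense of [1], with score $\dot\ell$. Weak convergence $C_{\theta_n}\to C_\theta$ implies $\theta_n\to\theta$.

(C2) Each $c_\theta$ is positive and $C^1$ on $(0,1)^2$, and $E_\theta[(\partial_j\log c_\theta)^2\mid u_j]\le B_\theta\{u_j(1-u_j)\}^{-2}$ for $j=1,2$ and some constant $B_\theta$.

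The Gaussian family satisfies both conditions.

PROPOSITION 4.1. *Under* (C1) *and* (C2)*, $V_P=\dot{\mathcal P}_0^\perp(P)$ for every $P$.*

PROOF. For a polynomial $b$, the average of $b$ over the normalized ranks is a $V$-statistic with bounded kernel. It estimates $\int b\,dC_\theta$ and is uniformly asymptotically linear. Its influence function $\psi_b$ is the centered version of

$$
b(u)+\sum_j\int1(u_j\le t_j)\,\partial_jb(t)\,dC_\theta(t).
$$

Let $\hat\nu$, $\nu(\theta)$ and $\psi$ be the vectors of estimates, moments and influence functions for the first $N$ monomials.

Fix $P$, with parameter $\theta_0$ and copula density $c$. For large $N$, the derivative $\dot\nu(\theta_0)$ has rank $p$, since polynomials are dense in $L_2(C_{\theta_0})$. By (C1), for large $N$ the set $\nu(\Theta)$ coincides near $\nu(\theta_0)$ with a $p$-dimensional $C^1$ manifold. Hence every $w$ orthogonal to the range of $\dot\nu(\theta_0)$ equals $\nabla G(\nu(\theta_0))$ for some compactly supported $C^1$ function $G$ vanishing on $\nu(\Theta)$. The statistic $\sqrt nG(\hat\nu)$ shows that the field $\nabla G(\nu(\theta))^T\psi$ is feasible. Thus $w^T\psi\in V_P$.

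Let $g\perp V_P$. Then $\langle\psi,g\rangle=\dot\nu(\theta_0)\tau$ for a unique $\tau$, which therefore does not depend on $N$. Also $P\psi\dot\ell^T=\dot\nu(\theta_0)$. After subtracting the tangent $\tau^T\dot\ell$, we may suppose that $g\perp\psi_b$ for all polynomials $b$. With $A_j(t)=P[g1(u_j\le t)]$, this says

$$
\int\Big(bg+\sum_jA_j(u_j)\,\partial_jb\Big)c\,du=0 .
$$

By approximation in $C^1$, the same holds for smooth $b$ of compact support. Integration by parts gives

$$
g=\sum_j\{A_j'(u_j)+A_j(u_j)\,\partial_j\log c\},\qquad A_j\in H_0^1(0,1).
$$

By (C2) and Hardy's inequality, the map $A\mapsto A'+A\,\partial_j\log c$ is bounded from $H_0^1$ to $L_2(P)$. For $A\in C_c^\infty(0,1)$, its value is the score of the path with $j$th margin $F_j+tA(F_j)$. That path is differentiable in quadratic mean because $\partial_j\sqrt c$ is square integrable on the strip supporting $A$. Such $A$ are dense in $H_0^1$, so $g\in\dot{\mathcal P}_0(P)$. □

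4.2. *Conditional independence.* Let $X=(U_1,U_2,W)$, with $U_j\in\{0,1\}$ and $W\in[0,1]^d$. Put

$$
m_j(W)=E(U_j\mid W),\qquad\varepsilon_j=U_j-m_j(W),\qquad\sigma_j^2=m_j(1-m_j).
$$

Let $\mathcal K_l$ consist of the laws for which $U_1$ and $U_2$ are independent given $W$, the density of $W$ lies in $[1/l,l]$, $m_j$ lies in $[1/l,1-1/l]$, and the Hölder norms satisfy $\|m_j\|_{C^s}\le l$. Then

$$
\dot{\mathcal P}_0^\perp(P)=\{b(W)\varepsilon_1\varepsilon_2:b\in L_2\}.
$$

Indeed, varying the density of $W$, $m_1$ and $m_2$ generates the orthogonal complement of this space. For bounded $b$ and null $Q$, the mean $Q(b\varepsilon_1\varepsilon_2)$ is of second order in the Hellinger distance from $P$ to $Q$.

PROPOSITION 4.2. *If $s>d/4$, then $V_P=\dot{\mathcal P}_0^\perp(P)$ for every $P$. If $s\le d/4$, then $V_P=\{0\}$ for every $P$.*

The threshold $d/4$ is known from the estimation of conditional covariances [19]. The first half of the proof follows [10], and the second uses a mixture of the type in [19]. The boundary case matters below.

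PROOF. Let $D$ be a dyadic cube, cut into $k$ congruent cubes.

If $s>d/4$, choose $k=o(n)$ with $\sqrt nk^{-2s/d}\to0$. Consider only the observations with $W_i\in D$, and use boldface for the corresponding vectors. Let $H$ be the projection matrix for regression on piecewise polynomials of degree at most $s$. Put $S_n=n^{-1/2}\mathbf U_1^T(I-H)\mathbf U_2$. Given the $W_i$,

$$
|\mathbf m_1^T(I-H)\mathbf m_2|\le Cnk^{-2s/d},\qquad E(\boldsymbol\varepsilon_1^TH\boldsymbol\varepsilon_2)^2\le\operatorname{tr}H\le Ck,
$$

and the two mixed terms have second moments at most $Cnk^{-2s/d}$. So the field $1_D\varepsilon_1\varepsilon_2$ is feasible. These fields span $\dot{\mathcal P}_0^\perp(P)$.

If $s\le d/4$, fix $P$ and $\kappa>0$, and take $k=\lfloor(\kappa n)^{1/d}\rfloor^d$. Let $\omega$ be smooth and supported in the open unit cube, with $\int\omega^2=1$. Let $\omega_i$ be its copy on the $i$th small cube, with the same height. For $\lambda\in\{-1,1\}^k$, put $\delta_\lambda=n^{-1/4}\sum\lambda_i\omega_i$. Obtain the null law $Q_\lambda$ from $P$ by adding $\delta_\lambda$ to both $m_j$. Since $\|\delta_\lambda\|_{C^s}=O(1)$, all the $Q_\lambda$ lie in one $\mathcal K_l$ for large $n$. Moreover,

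$$
P\Big[\frac{dQ_\lambda}{dP}\frac{dQ_{\lambda'}}{dP}\Big]=P\prod_{j=1}^2\Big(1+\frac{\delta_\lambda\delta_{\lambda'}}{\sigma_j^2}\Big)\le1+\frac1{\sqrt n}\sum_ic_i\lambda_i\lambda_i'+\frac Cn,
$$

with $0\le c_i\le C/k$. Let $\bar Q_n$ be the average of the $Q_\lambda^n$. Using $\cosh x\le e^{x^2/2}$,

$$
(9)\qquad E_P(d\bar Q_n/dP^n)^2\le\exp(C+C^2n/k)\le C_\kappa .
$$

Let $a$ be feasible, with statistics $S_n$, and write $a_P=b\varepsilon_1\varepsilon_2$. By (9), $S_n-n^{-1/2}\sum a_P(X_i)\to0$ in probability under $\bar Q_n$. Also

$$
\sqrt n\,Q_\lambda a_P=P\Big(b\sum_i\omega_i^2\Big)\to P(b1_D),
$$

and $dQ_\lambda/dP\to1$ in the supremum norm, uniformly in $\lambda$. Hence $S_n\Rightarrow\mathcal N(P(b1_D),\|a_P\|^2)$ under $\bar Q_n$. But $E\Phi(S_n)\to1/2$ uniformly on $\mathcal K_l$. So $P(b1_D)=0$ for every $D$, and $b=0$. □

PROPOSITION 4.3. *Let $d=1$, $s=1/4$ and $v_P=\varepsilon_1\varepsilon_2$.*

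(i) *No countable family of pointwise regular tests sees every direction outside the tangent space at every $P$.*

(ii) *Restrict the hypothesis by requiring $|m_j(w)-m_j(w')|=o(|w-w'|^{1/4})$, uniformly in $w$ as $|w-w'|\to0$. Then the assumptions of Theorem* 3.4 *hold. However, no statistics satisfy $S_n=\mathbb G_nv_P+o_P(1)$ for every $P$.*

The proof, in the Appendix, uses a category argument, as do [3] and [22]. In case (ii), Theorem 3.4 applies although the conclusion of Theorems 3.1 and 3.2 of [2] is false for every estimate of $\mathbb G_nv_P$.

4.3. *A wider class of tests.* The uniformity in $g$ in (2) cannot be omitted from Theorem 3.3(i). Consider tests whose power converges uniformly in $P$, but only for each fixed direction $f-Pf$ with $f$ bounded. Let $\mu$ be uniform on $\{-1,1\}^{\{0,1,\dots\}}$ and $\delta_j=4^{-j^2}$. Let $\mathcal K_l=\mathcal P_0$ consist of the densities

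$$
p_\theta=1+\sum_{j\ge1}\theta_j\delta_j(x_0+x_j),\qquad\theta_j\in\{0,1\}.
$$

Define $j=j(n)$ by $\delta_j\delta_{j+1}<1/n\le\delta_{j-1}\delta_j$. Then $n\delta_{j-1}^2\to\infty$ and $n\delta_{j+1}^2\to0$. By Chebyshev's inequality, rounding $\bar x_i/\delta_i$ recovers all $\theta_i$ with $i<j$, with probability tending to one. Therefore, uniformly,

$$
\sqrt n\Big(\bar x_0-\bar x_j-\sum_{i<j}\hat\theta_i\delta_i\Big)=\mathbb G_n(x_0-x_j)+o_P(1).
$$

Since $x_j\to0$ weakly, the studentized one-sided test belongs to the wider class. Its power at $\mu$ in direction $tx_0$, $t>0$, is $1-\Phi(z_{1-\alpha}-t/\sqrt2)$. No test of size $\alpha$ in the class does better. Indeed, for $n=\lfloor t^2/(4\delta_i^2)\rfloor$ the hypothesis contains a point in direction $t(x_0+x_i)/2+o(1)$, at distance $t/\sqrt2+o(1)$ from $tx_0$.

Every other nonconstant Walsh function has a null mean that is known exactly with probability tending to one. In those directions the full Neyman–Pearson bound is attained. An envelope of the form (8) would then force $\|\Pi_\mu x_0\|\in\{0,1\}$, instead of $1/\sqrt2$.

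## APPENDIX

**Proof of Theorem 3.2.** *Step 1. Countably many tests suffice.* Give $\mathcal K_l$ the Hellinger metric, and write $p=dP/d\mu$. For a fixed test and fixed $n$, the map $P\mapsto a_{n,P}\sqrt p\in L_2(\mu)$ is continuous. By Lemma 3.1, so is its uniform limit $P\mapsto a_P\sqrt p$. For rational $\epsilon>0$, the sets

$$
\{(P,u):\|u-a_P\sqrt p\|_{L_2(\mu)}<\epsilon\},
$$

one for each regular test, are thus open in the separable metric space $\mathcal K_l\times L_2(\mu)$. By Lindelöf's theorem, countably many of them have the same union. Collecting these over $l$ and $\epsilon$, we obtain regular tests $\phi^1,\phi^2,\dots$ whose gradients $a_P^1,a_P^2,\dots$ have closed span $V_P$ for every $P$.

*Step 2. A fixed number of tests.* Fix $J$, and put $a=(a_P^1,\dots,a_P^J)^T$ and $\Sigma=Paa^T$. Let $r=\lfloor\sqrt n\rfloor$ and $k=\lfloor r^{1/4}\rfloor$. Divide the first $r$ observations into $\lfloor r/k\rfloor$ blocks $(X_1',\dots,X_k')$. Let $\hat a^i(x)$ be the average over blocks of

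$$
\sqrt k\,\{\phi_k^i(x,X_2',\dots,X_k')-\phi_k^i(X_1',\dots,X_k')\}.
$$

Then $|\hat a^i|\le r^{1/8}$ and $E\|\hat a^i-a^i_{k,P}\|^2\le k/\lfloor r/k\rfloor$. By Lemma 3.1, $\|\hat a^i-a_P^i\|\to0$ in probability, uniformly.

Let $\mathbb P'$ be the empirical measure of the next $r$ observations, and put $\hat\Sigma=\mathbb P'\hat a\hat a^T$. Given $\hat a$, its entries have variance at most $r^{-1/2}$. So $\hat\Sigma\to\Sigma$ in probability, uniformly.

Let $S$ be the vector of statistics from Lemma 3.3(i), computed from the last $n-2r$ observations. It is independent of $\mathcal T_n$, and $S-\mathbb G_na\to0$ in probability, uniformly. With $\tau=1/J$ and an independent standard normal vector $\xi$, define

$$
\hat e=(\hat\Sigma+\tau^2I)^{-1/2}\hat a,\qquad Y=(\hat\Sigma+\tau^2I)^{-1/2}(S+\tau\xi),\qquad\hat\ell(h)=\mathbb P'(\hat eh).
$$

Define $e$ and $Y^0$ in the same way from $\Sigma$, $a$ and $\mathbb G_na$. Then, uniformly and in probability,

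$$
(\mathrm A.1)\qquad J|Y-Y^0|\to0,\qquad J\|\hat e-e\|\to0,
$$

where $\|\cdot\|$ is extended to vectors by summing squares.

For every Borel set $B$, the function $x\mapsto\Pr(x+\tau\xi\in B)$ is bounded and $1/\tau$-Lipschitz. By Lemma 3.3(ii), the law of $S+\tau\xi$ therefore approaches $\mathcal N(0,\Sigma+\tau^2I)$ in total variation, uniformly. Since $\hat\Sigma\to\Sigma$, assertion (iii) holds for fixed $J$.

*Step 3. A growing number of tests.* By a diagonal argument over $J$ and $l$, choose $J=J_n\to\infty$, with $J_n\le\log r$, so slowly that (A.1) and (iii) remain true. This defines $Y_n$ and $\hat\ell_n$. In particular, $|Y_n|=O_P(\sqrt J)$.

Fix $P$. On $L_2(P)$, let

$$
B_Jh=\sum_{i\le J}a_P^i\langle a_P^i,h\rangle,\qquad A_J=B_J(B_J+\tau^2I)^{-1}=I-(I+J^2B_J)^{-1}.
$$

Then $A_Jh=e^TP(eh)$ and $0\le A_J\le\Pi_P$. For $i\le J$, comparison of $B_J$ with its $i$th term gives

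$$
\langle a_P^i,(I-A_J)a_P^i\rangle\le\frac{\|a_P^i\|^2}{1+J^2\|a_P^i\|^2}\le J^{-2}.
$$

Thus $A_Ja_P^i\to a_P^i$ for each $i$. Since $A_J$ vanishes on the orthogonal complement of $V_P$, Step 1 shows that $A_J\to\Pi_P$ strongly.

*Step 4. Proof of* (i). We have

$$
(\mathrm A.2)\qquad|\hat\ell_n(h)-P(eh)|\le J\sum_{i\le J}|(\mathbb P'-P)(\hat a^ih)|+\|\hat e-e\|\,\|h\|.
$$

The first term has expectation at most $J^2r^{-3/8}\|h\|$. Also $|P(eh)|^2=\langle h,A_Jh\rangle\le\|h\|^2$. With (A.1), these bounds give

$$
\begin{aligned}
\hat Z_n(h_n)&=(Y^0)^TP(eh_n)+o_P(1)\\
&=\mathbb G_nA_Jh_n+\tau\xi^T(\Sigma+\tau^2I)^{-1}P(ah_n)+o_P(1).
\end{aligned}
$$

The middle term is centered, with variance $\langle h_n,A_J(I-A_J)h_n\rangle\to0$. Since $\|A_Jh_n-\Pi_Ph\|\to0$, (i) follows.

*Step 5. Proof of* (ii). For a Donsker class bounded in $L_2(P)$, the expected supremum of a Rademacher average of $r$ observations is $O(r^{-1/2})$ ([24], Lemmas 2.3.6 and 2.3.11). Symmetrization and the contraction principle, applied given $\hat a$, yield

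$$
E\sup_{\mathcal H}|(\mathbb P'-P)(\hat a^ih)|=O(r^{-3/8}),
$$

with a constant independent of $i$. By (A.1) and (A.2), $\hat Z_n^*$ therefore differs by $o_P(1)$ in $l_\infty(\mathcal H)$ from the process $h\mapsto\zeta_n^TP(eh)$.

This process is Gaussian and independent of the data. Its covariance $\langle h,A_Jh'\rangle$ converges to that of $Z$. The $P$-Brownian bridge is distributed as the sum of this process and an independent centered Gaussian process. By Jensen's inequality, its expected modulus of continuity on $\mathcal H$ is at most that of the bridge. So it converges weakly to $Z$.

This proves the claim for $\hat Z_n^*$, and (iii) transfers it to $\hat Z_n$. If $\Pi_P\mathcal H$ is Donsker, the difference $\hat Z_n-\mathbb G_n\Pi_P$ is asymptotically tight. Its coordinates tend to zero by (i), so it tends to zero in norm. □

To finish the proof of Theorem 3.3(i), keep $J$ fixed. For a unit vector $u$, Lemma 3.3(ii) and (A.1) show that the test $1\{u^TY>z_{1-\alpha}\}$ is regular, with local power $1-\Phi(z_{1-\alpha}-u^TP(eg))$. For given $P$ and $g$, choose $u$ in the direction of $P(eg)$. Since $|P(eg)|^2=\langle g,A_Jg\rangle\to\|\Pi_Pg\|^2$, these tests approach (8). □

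**Proof of Theorem 3.4.** Lemmas 3.1 and 3.2 and inequality (5) apply at each $P$ separately. Apply Lemma 3.2 to the given tests and to all rational linear combinations $f$ of the $f_j$. Enumerate the rational linear combinations of the resulting gradients as $b^1,b^2,\dots$.

By the proof of Theorem 3.1(i), none of the given tests sees a direction orthogonal to all the $b_P^i$. Such a direction lies in $\dot{\mathcal P}_0(P)$. Hence $\rho_i(P)=\|b_P^i-v_P\|\wedge1$ satisfies $\inf_i\rho_i(P)=0$.

By (5), with a fixed $K$ depending only on $\epsilon$ and the coefficients of $b^i$, there are statistics $S_n^i$ with

$$
\limsup_nE_P|S_n^i-\mathbb G_nb_P^i|\le\epsilon/2\qquad\text{for all }P.
$$

It remains to select $i$, which we do by an argument in the manner of Dembo and Peres [9]. We may suppose $\epsilon<1$. Each $\rho_i$ has consistent estimates $\hat\rho_{i,j}\in[0,1]$ based on $j$ observations. To obtain them, estimate $b^i$ as in Step 2 and $v$ by $\hat v$ on half of the sample, and take the empirical norm on the other half.

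Call a pair $(i,k)$ *good* if $E_P\hat\rho_{i,j}\le\epsilon/2$ for all $j\ge k$. Good pairs exist, and they satisfy $\rho_i(P)\le\epsilon/2$. Discard $(i,k)$ if, for some $k\le j\le n^{1/4}$, the average of $\hat\rho_{i,j}$ over $\lfloor n/j\rfloor$ disjoint blocks exceeds $\epsilon/2+n^{-1/4}$. By Hoeffding's inequality, a good pair is discarded with probability at most $n^{1/4}\exp(-2\lfloor n^{3/4}\rfloor n^{-1/2})\to0$. Any other pair is discarded with probability tending to one.

In a fixed enumeration, the first surviving pair $(\hat\imath,\hat k)$ therefore equals the first good pair with probability tending to one. Take $S_n=S_n^{\hat\imath}$. □

**Proof of Proposition 4.3.** The field $v_P$ is estimated consistently by regressograms. We first construct the tests for (ii).

Let $D$ be a dyadic interval and $a=1_D\varepsilon_1\varepsilon_2$. Order the observations with $W_i\in D$ by $W_i$, and form disjoint consecutive pairs. Write $\nabla$ for the difference within a pair, and put $T_n=n^{-1/2}\sum\nabla U_1\nabla U_2$. Since $\sum|\nabla W|\le1$, we have $\sum|\nabla W|^{1/2}\le\sqrt n$, and the number of gaps exceeding any fixed length is bounded. The restriction in (ii) then gives $n^{-1/2}\sum|\nabla m_1\nabla m_2|\to0$. The mixed terms have variance $O(n^{-1/2})$. Thus

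$$
T_n=n^{-1/2}\sum\nabla\varepsilon_1\nabla\varepsilon_2+o_P(1),
$$

and by (3) the same holds under $P_{n,g}$, uniformly in $\|g\|\le M$.

Let $t(w)$ be the total variation distance between the conditional laws given $W=w$ under $P_{n,g}$ and $P$. Comparison with Hellinger distance gives $P_{n,g}t^2=O(1/n)$. Under $P_{n,g}$, given the $W_i$, the summands are independent and bounded. The pair $(i,i')$ has conditional mean

$$
\gamma(W_i)+\gamma(W_{i'})+O\big(t(W_i)\,t(W_{i'})\big),
$$

where $\gamma=E_{P_{n,g}}(a\mid W)=O(t)$. The conditional mean of the normalized sum is therefore $\langle a,g\rangle+o_P(1)$. Its conditional variance tends to $2P(1_D\sigma_1^2\sigma_2^2)=2\|a\|^2$. So $T_n$ is asymptotically $\mathcal N(\langle a,g\rangle,2\|a\|^2)$, uniformly in $\|g\|\le M$. The tests $\Phi(T_n)$, one for each $D$, are pointwise regular and see every direction outside the tangent space.

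For the negative assertions, consider laws with $W$ uniform and $m_1=m_2=m\in[1/4,3/4]$, and identify such a law with $m$. For statistics $S_n$, put

$$
R_n(Q)=E_Q\big(|S_n-\mathbb G_nv_Q|\wedge1\big),
$$

with $\mathbb G_n$ centered at $Q$. This is continuous in $m$ for the supremum norm. Use the laws $Q_\lambda$ of Proposition 4.2 with $D=[0,1]$. Under $Q_\lambda$, the sum $n^{-1/2}\sum(v_P-v_{Q_\lambda})(X_i)$ has mean $1$ and variance $O(n^{-1/2})$. The triangle inequality, (9) and the Cauchy–Schwarz inequality give

$$
(\mathrm A.3)\qquad1-o(1)\le\max_\lambda R_n(Q_\lambda)+\{C_\kappa R_n(P)\}^{1/2},
$$

where $C_\kappa$ does not depend on $m$. Also $\|\delta_\lambda\|_{C^{1/4}}\le C\kappa^{1/4}+o(1)$.

For (ii), suppose $R_n\to0$ at every null law. The functions allowed in (ii) with $1/4<m<3/4$ form an open subset of a Banach space under the $C^{1/4}$ norm. By Baire's theorem, $R_n\le1/2$ on some ball for all large $n$. Let $P$ be its center, and choose $\kappa$ so small that the $Q_\lambda$ eventually lie in the ball. Then (A.3) gives $1\le1/2$, a contradiction.

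For (i), take $\kappa=1$, and let $L/2$ bound the Hölder constants of all the $\delta_\lambda$. Let $\mathcal C$ be the set of $m$ with values in $[1/4,3/4]$ and Hölder constant at most $L$. It is compact in the supremum norm. If the tests in question existed, Theorem 3.4 would give statistics with $\limsup R_n\le\epsilon$ on $\mathcal C$. By Baire's theorem, $R_n\le2\epsilon$ for all large $n$ on a nonempty relatively open set $O\subset\mathcal C$.

By mollifying and shrinking toward $1/2$, we find in $O$ a smooth $m$ with values in $(1/4,3/4)$ and Hölder constant less than $L$. At small distances, the Hölder ratios of $m$ are below $L/2$. At distances bounded away from zero, those of $\delta_\lambda$ tend to zero. So $m+\delta_\lambda\in O$ for all $\lambda$ when $n$ is large. Now (A.3) gives $1\le2\epsilon+(2C_1\epsilon)^{1/2}$, which is false for small $\epsilon$. □
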